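\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A reflection principle for overdetermined elliptic problems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of A. Ros and P. Sicbaldi on the conjecture of Berestycki, Caffarelli and Nirenberg for the equation $\Delta u+f(u)=0$ in the plane. The theorem has two cases: domains contained in a half-plane, and nonlinearities with $f(t)\geq\lambda t$. We deduce both from one reflection principle, which extends the one of J. Serrin from bounded caps to caps of finite height. The only tool quoted from the theory of elliptic equations is the maximum principle.
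\end{abstract}

\maketitle

\section{Introduction}

This paper is about the shape of the planar domains $\Omega$ that carry a solution of
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\Delta u+f(u)=0 & \mbox{in }\Omega\\
u>0 & \mbox{in }\Omega\\
u=0 & \mbox{on }\partial\Omega\\
\langle\nabla u,\nu\rangle=\alpha & \mbox{on }\partial\Omega .
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^2$ is a connected open set of class $C^2$ with outer unit normal $\nu$, the function $f$ is locally Lipschitz on $[0,+\infty)$, and $\alpha\leq0$ is a constant. Solutions belong to $C^2(\ov\Omega)$, and no global bound is implied by this notation.

\medskip

For bounded domains the answer was given by J. Serrin \cite{Ser}, who used the moving planes of A. D. Alexandrov to show that only discs occur. For general domains, H.~Berestycki, L. Caffarelli and L. Nirenberg \cite{BCN} formulated a conjecture whose planar version is the following.

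\medskip

{\it Conjecture (C).} If $\R^2\setminus\ov\Omega$ is connected and \eqref{pb} has a bounded solution, then $\Omega$ or $\R^2\setminus\ov\Omega$ is a disc, a half-plane or a strip.

\medskip

Some further hypothesis is needed, since A. Ros, D. Ruiz and P. Sicbaldi \cite{RRS2} found counterexamples among exterior domains. Before that, A. Ros and P. Sicbaldi \cite[Theorem 1.1]{RS} had proved the conjecture in two cases. Our purpose is to give a simpler proof of their theorem, in the following form, where $u$ may be unbounded and $\alpha$ may vanish.

\begin{theorem}\label{main}
Let $u$ solve \eqref{pb}, and suppose that $\R^2\setminus\ov\Omega$ is connected.
\begin{itemize}
\item[(A)] If $\Omega$ lies in a half-plane and $|\nabla u|$ is bounded, then $\Omega$ is a disc or a half-plane.
\item[(B)] If $f(t)\geq\lambda t$ for some $\lambda>0$ and all $t>0$, then $\Omega$ is a disc.
\end{itemize}
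In both cases $u$ is a function of the distance to $\partial\Omega$.
\end{theorem}

The proof of (A) in \cite{RS} first treats bounded caps, and then domains contained in a wedge. It continues with a tilted moving line argument with five stopping events, which is run once to the right, once to the left, and once more to exclude vertical tangents. It ends with a theorem of A. Farina and E. Valdinoci \cite{FV} on monotone solutions, which rests on a geometric Poincar\'e inequality. Case (B) is obtained there from a study of the ends of $\Omega$, or else from the classification of the domains contained in a half-plane.

\medskip

Later results use these tools together with others. In \cite{RRS}, A. Ros, D. Ruiz and P.~Sicbaldi proved Conjecture (C) when $\partial\Omega$ is unbounded and $\alpha\neq0$. Besides tilted lines, they need a blow-up analysis, the classification of the domains with $f=0$, and a variational construction. N. Beuvin and A. Farina \cite{BF} considered possibly unbounded solutions, by the method of \cite{FV}, when $\Omega$ is already known to be an epigraph.

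\medskip

In the proof below lines are moved in only one argument, with only one stopping condition. Wedges, ends and epigraphs play no role, and an elementary first order identity takes the place of the geometric Poincar\'e inequality. None of the results above is assumed, not even the theorem of J. Serrin.

\section{From bounded caps to caps of finite height. Statement of the results}

We write $z=(x,y)$, $\Gamma=\partial\Omega$, $n=-\nu$ and $\beta=-\alpha\geq0$, so that
\begin{equation}\label{grad}
\nabla u=\beta\, n\qquad\mbox{on }\Gamma .
\end{equation}
We extend $u$ by zero. It is then continuous on $\R^2$, and $\Omega=\{u>0\}$. Given a half-plane $H=\{z:\langle z,e\rangle<a\}$ with $|e|=1$, we denote by $z^*$ the reflection of $z$ in $\partial H$ and we put
\[
w_H(z)=u(z^*)-u(z).
\]
Convergence of half-planes means convergence of the pairs $(e,a)$.

\begin{definition}
A \textbf{cap} in $H$ is a nonempty union of components of $\Omega\cap H$. It has \textbf{finite height} if the distance to $\partial H$ is bounded on it.
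\end{definition}

The classical reflection method applies to bounded caps. Our main observation is that in the plane finite height is enough, whatever the topology of $\Omega$ and the growth of $u$.

\begin{theorem}\label{cap}
Let $u$ solve \eqref{pb} and let $C$ be a cap of finite height in $H$. Then either $w_H>0$ in $C$, or there is a half-plane $H'\subset H$ such that $u$ is symmetric about $\partial H'$ and $\Omega\cap H'\subset C$.
\end{theorem}

Note that the second alternative forces $\Omega$ to lie in a strip, and to be bounded if $C$ is bounded. Three choices of the cap give the three statements of the next result.

\begin{theorem}\label{geom}
Let $u$ solve \eqref{pb}, and suppose that $\R^2\setminus\ov\Omega$ is connected.
\begin{enumerate}
\item[(T1)] If $\Omega$ is bounded, then it is a disc and $u$ is radial.
\item[(T2)] If $\Omega$ is unbounded, then it contains arbitrarily large discs.
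\item[(T3)] If $\Omega$ is unbounded and lies in $\{y>0\}$, then $u_y>0$ in $\Omega$.
\end{enumerate}
\end{theorem}

The hypotheses on $f$ and $\nabla u$ in Theorem \ref{main} enter only through the following two facts.

\begin{theorem}\label{anal}
Let $u$ solve \eqref{pb}.
\begin{enumerate}
\item[(T4)] If $f(t)\geq\lambda t$ for some $\lambda>0$ and all $t>0$, then the discs contained in $\Omega$ have bounded radii.
\item[(T5)] If $\Omega\neq\R^2$, $u_y>0$ in $\Omega$ and $|\nabla u|$ is bounded, then $\Omega$ is a half-plane and $u$ is a function of the distance to $\Gamma$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is now immediate. If $\Omega$ is bounded we apply (T1). If it is unbounded, then (T3) and (T5) give (A), while (T2) and (T4) show that the hypothesis of (B) cannot hold.

\bigskip\noindent
{\bf Origin of the ideas.} The local analysis of Section \ref{s:contact}, including the barrier at a corner, is that of J. Serrin \cite{Ser}, with a device of B. Gidas, W.-M. Ni and L. Nirenberg \cite{GNN} for $\alpha=0$. Tilting the mirror to gain compactness is an idea of N. J. Korevaar, R. Kusner and B. Solomon \cite{KKS}. It was used for the Dirichlet problem in a half-plane in \cite{BCN2,DS}, and for problem \eqref{pb} in \cite[Section 7]{RS}, which is the closest precursor of Theorem \ref{cap}. Statement (T4) and the use of normal half-lines also come from \cite{RS}.

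Statement (T5) is due to A. Farina and E. Valdinoci \cite{FV} for $C^3$ domains. Another proof, for $\alpha\neq0$, is given in \cite[Section 4]{RRS} by means of the linearized equation and a computation on $\Gamma$. Like these proofs, ours ends with a logarithmic cut-off. The use of the angle of $\nabla u$ goes back to A. Farina \cite{Far}, and identity \eqref{conj} is known in the theory of steady Euler flows, where $-P$ is the pressure, see \cite{GLXX}. Cutting off with a function of the pressure appears, for another purpose, in \cite{Gav}.

The simplifications offered here are three. Theorem \ref{cap} is proved by raising two tilted lines together until a single closed condition is met. Statement (T2) then removes the need for any structure theory of $\Omega$. Finally, the cut-off in $P$ proves (T5) without boundary terms and without differentiating the equation.

\bigskip\noindent
{\bf Plan of the paper.} Section \ref{s:contact} contains two lemmas on reflections. Theorems \ref{cap}, \ref{geom} and \ref{anal} are proved in Sections \ref{s:roof}, \ref{s:geom} and \ref{s:anal} respectively.

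\section{Contact points via the maximum principle}\label{s:contact}

We recall the maximum principle for a $C^2$ function with $\Delta w\leq Kw$ in a connected open set $D$, where $K\geq0$ is a constant, see \cite[Chapter 3]{GT}. If $D$ is bounded, $w\in C(\ov D)$ and $w\geq0$ on $\partial D$, then $w\geq0$ (weak form). If $w\geq0$, then $w>0$ or $w\equiv0$ (strong form). If $D$ is a disc and $w\in C^1(\ov D)$ is positive in $D$ and zero at a point of $\partial D$, then its inner normal derivative there is positive (Hopf's lemma).

Suppose that $w_H\geq0$ on an open subset of $\Omega\cap H$. This subset is then reflected into $\Omega$, and on each bounded part of it we have, for some constant $K$,
\[
\Delta w_H(z)=f(u(z))-f(u(z^*))\leq K\,w_H(z).
\]
So the maximum principle is available for $w_H$ on such a set.

\begin{lemma}\label{sym}
Let $D\subset\Omega\cap H$ be open and connected. If $w_H\geq0$ in $D$ with equality at some point, then $w_H\equiv0$ in $D$. If in addition $D$ is a component of $\Omega\cap H$, then $\Omega\cap H=D$ and $u$ is symmetric about $\partial H$.
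\end{lemma}

\begin{proof}
The first assertion is the strong maximum principle. For the second one, consider the set $A=\Omega\cap(\ov D\cup\ov D{}^*)$, which is closed in $\Omega$. As $u(z^*)=u(z)$ on $\ov D$, it is the union of $D$, $D^*$ and $\Omega\cap\ov D\cap\partial H$. Each point of the last set is the center of a half-disc contained in $D$. Hence $A$ is also open, and $A=\Omega$.
\end{proof}

The next definition replaces the usual list of events that stop a moving line.

\begin{definition}
A \textbf{contact point} for $H$ is a point in the closure of the set
\[
\{\zeta\in\Omega\cap H: w_H(\zeta)\leq0\}.
\]
\end{definition}

\begin{lemma}\label{contact}
The pairs $(z,H)$ such that $z$ is a contact point for $H$ form a closed set. Moreover, if $z\in\partial H$ is not a contact point for $H$, then
\[
\partial_e u(z)>0\quad\mbox{if } z\in\Omega,\qquad\qquad \langle n(z),e\rangle>0\quad\mbox{if } z\in\Gamma .
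\]
\end{lemma}

\begin{proof}
Suppose that $z$ is not a contact point for $H$, that is, $w=w_H$ is positive at all points of $\Omega\cap H$ near $z$. For the first assertion we have to show that
\begin{equation}\label{stable}
w_{H'}(\zeta)>0\quad\mbox{whenever }\zeta\in\Omega\cap H'\mbox{ and }(\zeta,H')\mbox{ is close to }(z,H).
\end{equation}
There is nothing to prove unless $z\in\ov\Omega\cap\ov H$. We denote by $e'$ the outer unit normal of $H'$.

\medskip

{\it Case 1: $z\in H$.} By continuity it is enough to see that $w(z)>0$, which is clear if $z\in\Omega$. Suppose that $z\in\Gamma$ and $w(z)=0$, so that $z\notin\Omega^*$. Since $\Omega\subset\Omega^*$ near $z$, the two domains have $z$ as a boundary point, with the same inner normal. Then $\nabla w(z)=0$ by \eqref{grad}, against Hopf's lemma.

\medskip

{\it Case 2: $z\in\Omega\cap\partial H$.} As $w=0$ on $\partial H$, Hopf's lemma gives $2\,\partial_eu(z)=-\partial_ew(z)>0$. Hence $\partial_{e'}u>0$ near $z$ for $e'$ near $e$, and \eqref{stable} follows.

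\medskip

{\it Case 3: $z\in\Gamma\cap\partial H$.} If $\langle n(z),e\rangle<0$, then for small $t>0$ the point $z-te\in\Omega\cap H$ is reflected outside $\Omega$, which is impossible.

Suppose that $\langle n(z),e\rangle=0$, and take coordinates with $z=0$, $n(z)=(1,0)$ and $H=\{y>0\}$. From \eqref{grad} and its derivative along $\Gamma$ we get $u_y(0)=u_{xy}(0)=0$, because the derivative of $n$ is orthogonal to $n$. Therefore
\begin{equation}\label{taylor}
w(t,t)=u(t,-t)-u(t,t)=o(t^2)\qquad\mbox{as }t\to0^+ .
\end{equation}
Let $r$ be the distance to $(\rho,0)$, where $\rho>0$ is so small that the disc $\{r<\rho\}$ lies in $\Omega$ and $w>0$ in its upper half. On the half-annulus $N=\{\rho/2<r<\rho,\ y>0\}$, the function $h=y\,(\exp(-kr^2)-\exp(-k\rho^2))$ satisfies
\[
\Delta h=y\,(4k^2r^2-8k)\exp(-kr^2)\geq Kh
\]
for $k$ large. On the inner half-circle $w/y$ has a positive lower bound, by Case 2 at the two end points. On the rest of $\partial N$ we have $h=0$. So $w\geq\delta h$ on $\partial N$ for some $\delta>0$, and hence in $N$. This contradicts \eqref{taylor}, since $h(t,t)/t^2\to2k\rho\exp(-k\rho^2)>0$.

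Thus $\langle n(z),e\rangle>0$. It follows that the point $\zeta$ in \eqref{stable} and its reflection lie, in this order, on a short segment of $\ov\Omega$ which starts on $\Gamma$ near $z$ and has direction $e'$. It remains to see that $u$ is strictly increasing on this segment. If $\beta>0$, this holds because $\partial_eu(z)>0$. If $\beta=0$, then $f(0)<0$, for otherwise $\Delta u\leq Ku$ near $z$ and Hopf's lemma would give $\beta>0$. Moreover $\nabla u=0$ on $\Gamma$, so that $D^2u=-f(0)\,n\otimes n$ there and $\partial_e^2u(z)>0$. Hence $u$ is strictly convex on the segment, and its initial slope is zero.
\end{proof}

\section{Reflection of caps via a moving roof}\label{s:roof}

The part of a cap of finite height that lies below a roof $y=a-\varepsilon|x|$ is bounded. We reflect each half of it in the corresponding side of the roof, and we raise the roof until a contact appears. The point is that a contact then appears below the vertex, so it cannot escape to infinity when the roof is flattened.

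\begin{proof}[Proof of Theorem \ref{cap}]
Choose coordinates such that $H=\{y<b\}$, $C\subset\{y>0\}$ and the $y$-axis meets $\Omega$. We assume that $w_H\leq0$ somewhere in $C$. Every point of $\ov\Omega$ has arbitrarily small neighborhoods whose intersection with $\Omega$ is connected, and therefore
\begin{equation}\label{local}
C\mbox{ and }\Omega\mbox{ coincide near each point of }\ov C\cap H .
\end{equation}

For $\varepsilon>0$ and $a\leq b$ let $H^\pm_{\varepsilon,a}=\{y\pm\varepsilon x<a\}$. We say that the roof of height $a$ has a contact at $z=(x,y)\in\ov C$ if, for one of the two signs, $\pm x\geq0$ and $z$ is a contact point for $H^\pm_{\varepsilon,a}$. In that case $0\leq y\leq a-\varepsilon|x|$. By Lemma \ref{contact}, for fixed $\varepsilon$ these pairs $(z,a)$ form a compact set. Let $a(\varepsilon)\in[0,b]$ be the least height that occurs, with $a(\varepsilon)=b$ if the set is empty, and write $H^\pm=H^\pm_{\varepsilon,a(\varepsilon)}$. Since lower roofs have no contact, we have by continuity
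\begin{equation}\label{weak}
w_{H^\pm}\geq0\qquad\mbox{in }\ G^\pm=C\cap H^\pm\cap\{\pm x>0\}.
\end{equation}

\medskip

{\it Step 1: if $a(\varepsilon)<b$, the roof of height $a(\varepsilon)$ has a contact on the $y$-axis.} Suppose that it has a contact at a point with, say, $x>0$. By \eqref{local} and \eqref{weak}, $w_{H^+}$ vanishes somewhere in $G^+$, and hence on a component $D$ of $G^+$. The roof then has a contact at every point of $\ov D$. If $\ov D$ did not meet the $y$-axis, $D$ would be a component of $\Omega\cap H^+$, and Lemma \ref{sym} would give $\Omega\subset\ov D\cup\ov D{}^*$. The reflection moves the points of $H^+$ to the right, so we would get $\Omega\subset\{x>0\}$, contrary to our choice of the $y$-axis.

\medskip

{\it Step 2: flattening the roof.} Take $\varepsilon_j\to0$ such that $a(\varepsilon_j)$ has a limit $a$, and put $H'=\{y<a\}$. From \eqref{weak} and the continuity of $u$ we obtain $w_{H'}\geq0$ in $C\cap H'$. We claim that equality holds at some point of this set. If $a=b$, this is our assumption. If $a<b$, the contacts given by Step 1 stay in the segment $\{0\}\times[0,b]$. By Lemma \ref{contact} they accumulate at a contact point for $H'$, which belongs to $\ov C\cap H$, and the claim follows from \eqref{local}.

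The components of $C\cap H'$ are components of $\Omega\cap H'$. By Lemma \ref{sym}, $u$ is symmetric about $\partial H'$ and $\Omega\cap H'\subset C$.
\end{proof}

\section{Geometry of domains with connected exterior}\label{s:geom}

Here we prove Theorem \ref{geom}, so $\R^2\setminus\ov\Omega$ is connected throughout this section.

\begin{proof}[Proof of (T1)]
If a half-plane $H$ contains $\Omega$, then $C=\Omega$ is a cap of finite height on which $w_H=-u<0$. By Theorem \ref{cap}, $u$ has an axis of symmetry in every direction. All these axes pass through the center of mass of $\Omega$, so $u$ is radial and $\Omega$ is a disc or an annulus. The exterior of an annulus is not connected.
\end{proof}

\begin{proof}[Proof of (T2)]
We may assume that $\Gamma\neq\emptyset$. We first show that
\begin{equation}\label{ray}
p+t\,n(p)\in\Omega\qquad\mbox{for all }p\in\Gamma\mbox{ and }t>0 .
\end{equation}
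If not, let $q$ be the first point where this half-line returns to $\Gamma$. Join $q$ to $p$ by a simple polygonal arc which, apart from its end points, lies in $\R^2\setminus\ov\Omega$. Together with the segment $[p,q]$ it forms a simple closed polygon. Along $(p,q)$ the interior of the polygon lies on one side of the line through $p$ and $q$. Let $H$ be the half-plane on that side, and let $C$ be the component of $\Omega\cap H$ adjacent to $(p,q)$. As $C$ does not meet the polygon, it is bounded. Since $\Omega$ is unbounded, Theorem \ref{cap} gives $w_H>0$ in $C$.

Now $\Gamma$ crosses $\partial H$ orthogonally at $p$, so $C$ contains all the points of $\Omega\cap H$ near $p$. Thus $p$ is not a contact point for $H$, although $\langle n(p),e\rangle=0$. This contradicts Lemma \ref{contact} and proves \eqref{ray}.

If the curvature of $\Gamma$ vanishes identically, then $\Gamma$ contains a line, and by \eqref{ray} $\Omega$ contains a half-plane. Otherwise let $\gamma(s)$ parametrize $\Gamma$ by arc length near a point $\gamma(0)$ of nonzero curvature, and put $m=n(\gamma(0))$. For a small $\delta>0$, the numbers $\langle m,\gamma'(\pm\delta)\rangle$ have opposite signs and $\langle m,n(\gamma(s))\rangle>0$ for $|s|\leq\delta$. Fix $R>0$. If $\tau$ is large enough, then for every $z$ in the disc $B_R(\tau m)$ the function $\langle z-\gamma(s),\gamma'(s)\rangle$ changes sign on $[-\delta,\delta]$, while $\langle z-\gamma(s),n(\gamma(s))\rangle$ stays positive. Hence $z$ lies on one of the half-lines \eqref{ray}, and $B_R(\tau m)\subset\Omega$.
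\end{proof}

\begin{proof}[Proof of (T3)]
Let $z=(x,b)\in\Omega$ and $H=\{y<b\}$. The cap $\Omega\cap H$ has finite height, and by (T2) no strip contains $\Omega$. So $w_H>0$ in $\Omega\cap H$ by Theorem \ref{cap}, and $u_y(z)>0$ by Lemma \ref{contact}.
\end{proof}

\section{Narrowness and flatness via integration by parts}\label{s:anal}

It remains to prove Theorem \ref{anal}.

\begin{proof}[Proof of (T4)]
Let $B$ be a disc with $\ov B\subset\Omega$, and let $\varphi>0$ be its first Dirichlet eigenfunction, with eigenvalue $\lambda_1(B)$. By Green's formula,
\[
(\lambda-\lambda_1(B))\int_B u\,\varphi\ \leq\ \int_B(u\,\Delta\varphi-\varphi\,\Delta u)=-\int_{\partial B}u\,|\nabla\varphi|\ \leq\ 0 .
\]
Thus $\lambda_1(B)\geq\lambda$, and this bounds the radius of $B$.
\end{proof}

\begin{proof}[Proof of (T5)]
Consider the following two functions, of class $C^1$ in $\Omega$:
\[
\theta=\arctan\frac{u_x}{u_y},\qquad P=\frac12|\nabla u|^2+\int_0^u f(s)\,ds .
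\]
Using $f(u)=-u_{xx}-u_{yy}$ we find $P_x=u_yu_{xy}-u_xu_{yy}$ and $P_y=u_xu_{xy}-u_yu_{xx}$. With $\nabla^\perp=(-\partial_y,\partial_x)$, this reads
\begin{equation}\label{conj}
|\nabla u|^2\,\nabla\theta=u_y\nabla u_x-u_x\nabla u_y=\nabla^\perp P .
\end{equation}
Moreover $P$ is continuous on $\ov\Omega$ and equals $\beta^2/2$ on $\Gamma$.

Let $\chi:\R\to[0,1]$ be any continuous function that vanishes near $\beta^2/2$, and let $X$ be a primitive of $\chi$. The field
\[
V=\chi(P)\,|\nabla u|^2\,\nabla\theta=\nabla^\perp\big(X(P)\big)
\]
is divergence free in the sense of distributions, and it vanishes near $\Gamma$. So $\int_\Omega\langle V,\nabla(\eta^2\theta)\rangle=0$ for every Lipschitz function $\eta$ with compact support in $\R^2$, the integrand being supported in a compact subset of $\Omega$. As $|\theta|<\pi/2$, the Cauchy--Schwarz inequality yields
\[
I:=\int_\Omega\eta^2\chi(P)\,|\nabla u|^2|\nabla\theta|^2=-2\int_\Omega\eta\,\theta\,\langle V,\nabla\eta\rangle\leq\pi\,I^{1/2}\Big(\int_\Omega|\nabla u|^2|\nabla\eta|^2\Big)^{1/2}.
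\]
Take $\eta=1$ for $|z|\leq1$, $\eta=1-\log|z|/\log R$ for $1\leq|z|\leq R$, and $\eta=0$ for $|z|\geq R$. Then
\begin{equation}\label{log}
I\leq\pi^2\int_\Omega|\nabla u|^2|\nabla\eta|^2\leq\frac{2\pi^3\sup|\nabla u|^2}{\log R}.
\end{equation}
As $R\to+\infty$ the function $\eta$ increases to $1$, and we get $\chi(P)\nabla\theta\equiv0$. Since $\chi$ is arbitrary, \eqref{conj} shows that $(P-\beta^2/2)\nabla P\equiv0$. Hence $P$ is constant, and by \eqref{conj} so is $\theta$.

Thus $\nabla u$ is everywhere a positive multiple of a fixed unit vector $m$. On a line orthogonal to $m$ through a point of $\Omega$, the function $u$ keeps a constant positive value, so the line never reaches $\Gamma$. Therefore $\Omega=\{z:\langle z,m\rangle\in J\}$ for an open interval $J\neq\R$, and $u$ is a positive increasing function of $\langle z,m\rangle$ which tends to zero at each finite end of $J$. This forces $J=(c,+\infty)$ for some $c\in\R$.
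\end{proof}

\begin{remark}
In (T5), and hence in case (A) of Theorem \ref{main}, one may assume that $u$ is bounded instead of $|\nabla u|$. Indeed, multiplying the equation by $u\psi^2$, where $\psi$ is a cut-off function, we get
\[
\int_\Omega\psi^2|\nabla u|^2\leq2\int_\Omega\psi^2\,u f(u)+4\int_\Omega u^2|\nabla\psi|^2 .
\]
So $\int_{\Omega\cap B_r(0)}|\nabla u|^2=O(r^2)$ for $r\geq1$. A sum over dyadic annuli shows that the middle term of \eqref{log} is still $O(1/\log R)$. Consequently Conjecture (C) holds for every domain contained in a half-plane, a fact which for $\alpha\neq0$ is contained in \cite{RRS}.
\end{remark}

\end{document}
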